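# A short proof that pseudohomology is homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn proved that bordism of pseudocycles satisfies the Eilenberg–Steenrod axioms, and that it is uniquely isomorphic to integral homology on manifold pairs with finite handle decompositions. We give a short proof of a stronger statement: for every pair $(X,A)$ of manifolds with corners, pseudohomology is the Borel–Moore homology of $X\setminus A$. The main step is an application of Sard's theorem to bump functions, which turns a pseudocycle into a cubical cycle. The proof of the isomorphism triangulates no manifold.

## 1. Introduction

### Definitions

We follow Kahn [K]. Manifolds are smooth and second countable, and coefficients are integers. A *pair* $(X,A)$ is a manifold with corners $X$ together with a submanifold with corners $A$ that is closed as a subset.

For $S\subset X$, write $\operatorname{sd}S\le m$ if $S$ is covered by countably many smooth images of manifolds of dimension at most $m$. A negative bound on any dimension means that the set is empty. For $S\subset A$, it does not matter whether sd is measured in $A$ or in $X$: the set $A$ is a countable union of pieces of strata, each a smooth retract of an open subset of $X$.

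The *limit set* $L(f)$ of a continuous map $f$ consists of the limits of sequences $f(v_n)$ for which $(v_n)$ has no convergent subsequence.

A *$k$-pseudocycle* in $(X,A)$ is a smooth map $f:(V,\partial V)\to(X,A)$ from an oriented $k$-manifold with boundary, such that
$$\operatorname{sd}L(f)\le k-2,\qquad \operatorname{sd}L(f|\partial V)\le k-3.$$
A *nullbordism* of $f$ is a smooth map $F:W\to X$ from an oriented $(k+1)$-manifold with $\partial W=V\cup_{\partial V}V'$, such that
$$F|V=f,\qquad F(V')\subset A,\qquad \operatorname{sd}L(F)\le k-1,\qquad \operatorname{sd}L(F|V')\le k-2.$$
Pseudocycles $f_0$ and $f_1$ are *bordant* if $f_0\sqcup-f_1$ has a nullbordism. The bordism classes form the *pseudohomology* group $\Psi_k(X,A)$, and restriction to $\partial V$ defines $\partial:\Psi_k(X,A)\to\Psi_{k-1}(A)$.

We allow $W$ a corner along $\partial V$. Kahn straightens this corner, but one cannot literally require $F$ to be smooth across it, since then the identity of $([0,1],\{0,1\})$ would not be bordant to itself. Our proof does not depend on how this point is settled. Bordism invariance uses only continuity of $F$, and §5 also produces a smooth nullbordism without corners once $f$ is reparametrized in a collar.

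A pair has a *finite handle decomposition* if there are closed submanifolds $A\subset X_{-1}\subset\dots\subset X_m=X$ such that $X_{-1}$ is a closed tubular neighbourhood of $A$, and each $X_i$ with $i\ge0$ properly deformation retracts onto $X_{i-1}$ with finitely many $i$-handles attached. Let $\mathcal C^{prop}$ be the category of pairs and proper smooth maps. Let $\mathcal C^{prop}_{hand}$ be the full subcategory of pairs with finite handle decompositions.

### Results

Write $H_*$ for singular homology and $\bar H_*$ for Borel–Moore homology.

**Theorem A.** *For every pair there is an isomorphism*
$$\Phi:\Psi_k(X,A)\longrightarrow \bar H_k(X\setminus A).$$
*It is natural on $\mathcal C^{prop}$ and commutes with $\partial$.*

From this we deduce both of Kahn's main theorems.

**Theorem B** ([K, Theorems 1 and 2]). *The functors $\Psi_k$ on $\mathcal C^{prop}$ satisfy the homotopy, exactness, excision and dimension axioms. For every pair there is a construction of relative pseudocycles from relative cycles, with the following properties.*

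- *(a) It induces homomorphisms $\psi:H_*(X,A)\to\Psi_*(X,A)$ that commute with $\partial$.*
- *(b) The map $\psi$ is natural on $\mathcal C^{prop}$.*
- *(c) On a point, $\psi$ is the canonical isomorphism, which sends $1$ to the positively oriented point.*
- *(d) On $\mathcal C^{prop}_{hand}$, the map $\psi$ is an equivalence, and it is the only natural transformation satisfying (a) and (c).*

### Earlier proofs

McDuff and Salamon [MS] introduced pseudocycles and built them from cycles by gluing simplices. Schwarz [S, §3] assigned an integral homology class to every pseudocycle in a compact manifold, and showed that every class arises in this way.

Kahn [K] verifies the axioms one at a time and then inducts over handles. He constructs $\psi$ from Rourke and Sanderson's PL description of homology, using obstruction theory for smoothing PL manifolds.

The most elementary earlier proof that I know is Zinger's [Z]. It treats $A=\emptyset$ and pseudocycles with relatively compact image. It uses transverse triangulations, an auxiliary oriented singular complex, compatible smoothings of simplices and, for injectivity, an infinite limiting construction. Cattalani and Zinger [CZ] extend this method to prove Theorem A for manifolds without boundary and $A=\emptyset$.

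### What is new

The hard point is to show that a null-homologous pseudocycle bounds. Lemma 3 makes this a single gluing: one cylinder is attached to a family of cubes, along any matching of oppositely oriented faces. We never have to show that a construction of pseudocycles is independent of choices.

The relative case follows from the absolute one by the short argument of §5. The axioms, and even the transitivity of bordism, are then consequences and need no separate verification. To my knowledge this argument is new, as is Theorem A for general pairs.

Several ingredients are borrowed.

- The definition of $\Phi$ is Schwarz's; see also [IP]. Unlike [Z], it uses the textbook properties of $\bar H_*$ for locally compact spaces, which we list in §2.
- Gluing cells comes from [MS].
- The cylinder with part of its top removed is McDuff's idea [Z, §1.2].
- The cubical nerve is a form of Guth's rectangular nerve [G].
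- Lemma 3 is in the spirit of transversality for cell complexes [BRS].

We quote no result about pseudocycles.

## 2. The class of a pseudocycle

All spaces are locally compact, separable and metrizable. The following facts are immediate from the definition of the limit set.

- $L(f)$ is closed, and $f$ is proper over its complement.
- If $h$ is proper, then $L(hf)=h(L(f))$.
- If $p$ is proper, then $L(fp)\subset L(f)$, with equality when $p$ is onto.
- $L(f\times\mathrm{id}_{[0,1]})=L(f)\times[0,1]$.
- Deleting a closed set $D$ from the domain adds at most $f(D)$ to $L(f)$.

We use these standard properties of Borel–Moore homology. See [M, Chapters 4 and 9–11] or [B, Chapter V].

**(H1)** $\bar H_*$ is covariant for proper maps. It has transitive restriction maps to open subsets, and these commute with proper push-forward.

**(H2)** For $C$ closed in $E$, there is an exact sequence
$$\cdots\to\bar H_k(C)\to\bar H_k(E)\to\bar H_k(E\setminus C)\xrightarrow{\partial}\bar H_{k-1}(C)\to\cdots.$$
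It is natural for restriction to open subsets and for proper maps of pairs. Such a map acts on $\bar H_k(E\setminus C)$ by restriction followed by push-forward. Properly homotopic maps of pairs act in the same way.

**(H3)** $\bar H_k(E)=0$ unless $0\le k\le\dim E$, where $\dim$ is topological dimension.

**(H4)** An oriented $k$-manifold $V$ has a fundamental class $[V]\in\bar H_k(V\setminus\partial V)$. It is compatible with restriction, disjoint union and orientation-preserving homeomorphisms. Moreover $[-V]=-[V]$ and $\partial[V]=[\partial V]$.

**(H5)** Let $P$ be a locally finite cubical complex with skeleta $P^k$. Then $\bar H_k(P^k\setminus P^{k-1})$ is the group of possibly infinite cubical $k$-chains. Restriction identifies $\bar H_k(P^k)$ with the cycles. The map $\bar H_k(P^k)\to\bar H_k(P)$ is onto, and its kernel is the group of boundaries.

**(H6)** There is a natural map $\kappa:H_k(E,C)\to\bar H_k(E\setminus C)$ that commutes with $\partial$. It is an isomorphism for compact polyhedral pairs.

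Note that $\operatorname{sd}S\le m$ implies $\dim S\le m$. Indeed, work in a chart. By Sard's theorem, almost every sphere about a given point is transverse to the countably many maps that cover $S$. Such a sphere meets $S$ in a set with $\operatorname{sd}\le m-1$. The claim follows from the inductive definition of dimension.

By (H2) and (H3), for closed sets $C,S\subset E$ the restriction
$$\bar H_k(E\setminus C)\to\bar H_k\big(E\setminus(C\cup S)\big)\quad\text{is}\quad\begin{cases}\text{injective}&\text{if }\dim S\le k-1,\\ \text{bijective}&\text{if }\dim S\le k-2.\end{cases}\tag{1}$$

Now let $V$ be an oriented $k$-manifold, and let $f:(V,\partial V)\to(E,C)$ be continuous with $\dim L(f)\le k-2$. By (1), there is a unique class $[f]\in\bar H_k(E\setminus C)$ such that
$$[f]|_U=f_*[f^{-1}U]\qquad\text{for every open }U\subset E\setminus(C\cup L(f)).\tag{2}$$
This class is additive under disjoint union and changes sign with the orientation.

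**Lemma 1.**

- *(a) If $h$ is a proper map of pairs and $\dim h(L(f))\le k-2$, then $[hf]=h_*[f]$.*
- *(b) If $f$ is a pseudocycle in $(X,A)$, then $\partial[f]=[f|\partial V]$.*
- *(c) If $f$ has a nullbordism $F$, then $[f]=0$.*

*Proof.* By (1), each identity can be checked after deleting a closed set of small enough dimension.

(a) Delete $h(L(f))$ and apply (2) and (H1).

(b) Delete $L(f)$ from $X$ and from $A$. Restriction is injective on $\bar H_{k-1}(A)$, because $\dim L(f)\le k-2$. Over what remains, $f$ is a proper map of pairs, so (H2) and (H4) apply.

(c) Let $U=X\setminus(A\cup L(F))$. Then $F^{-1}U$ is an oriented manifold with boundary $f^{-1}U$, and it maps properly to $U$. Hence $[f]|_U=0$ by (2), (H2) and (H4). ∎

So $\Phi(f)=[f]$ is well defined on bordism classes, is natural, and commutes with $\partial$. Theorem A reduces to two claims.

- **(S)** Every element of $\bar H_k(X\setminus A)$ is the class of a pseudocycle.
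- **(I)** Every pseudocycle with $[f]=0$ has a nullbordism.

## 3. Turning a pseudocycle into a cubical cycle

Take smooth functions $u_i:X\to[0,1]$ with $\max_i u_i\equiv1$, whose supports $K_i$ form a locally finite family of nonempty compact sets. Their *cubical nerve* is
$$P=\Big\{t\in\prod_i[0,1]\ :\ \max_i t_i=1,\ \ \bigcap_{t_i>0}K_i\ne\emptyset\Big\}.$$
This is a locally finite cubical complex. Call a coordinate of $t$ *free* if it lies in $(0,1)$. The open cube through $t$ is obtained by varying the free coordinates. Fix an orientation of each cube.

A *sharpening* is a map $\lambda=(\beta_i\circ u_i)_i:X\to P$, where each $\beta_i:[0,1]\to[0,1]$ is smooth and fixes $0$ and $1$. The map $u=(u_i)_i$ is an example. Every sharpening is proper, because the preimage of a closed cube lies in some $K_i$.

The next lemma is the classical fact that the nerve of a fine cover dominates a manifold. The function $e$ and the vector field $\xi$ in its proof deal with noncompactness and corners. For a closed manifold, both can be zero.

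**Lemma 2.** *The $u_i$ can be chosen so that there is a proper map $r:P\to X$, smooth on each closed cube, for which $r\lambda$ is smoothly and properly homotopic to $\mathrm{id}_X$ for every sharpening $\lambda$.*

*Proof.* Choose a proper smooth function $e:X\to[0,\infty)$. Choose a vector field $\xi$ that points strictly inward at all boundary points, scaled so that $|\xi e|\le1$. Its flow $\phi_s$ exists for all $s\ge0$, and maps $X$ into the interior $X^\circ$ for $s>0$.

Embed $X^\circ$ in $\mathbb R^n$, with tubular neighbourhood $\pi:T\to X^\circ$. Cover $T$ by open balls $B\subset T$ on each of which $e\pi$ varies by less than $1$. Choose the $u_i$ subordinate to a star refinement of the cover $\{\phi_1^{-1}(B)\}$. Then for each $x$, one of these balls, say $B_x$, contains $\phi_1(K_i)$ for all $K_i\ni x$.

Pick $p_i\in\phi_1(K_i)$ and set
$$b(t)=\frac{\sum t_ip_i}{\sum t_i},\qquad r=\pi b.$$
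If $x\in\bigcap_{t_i>0}K_i$, then $b(t)$ and $\phi_1(x)$ both lie in the convex set $B_x$. So $r$ is defined, and $|e(r(t))-e(x)|<2$. A sublevel set of $e$ meets only finitely many $K_i$, so $r$ is proper.

The homotopy is $\phi_s$, for $0\le s\le1$, followed by $\pi((1-s)\phi_1+s\,b\lambda)$. Reparametrize time so that it is stationary near the junction. It changes $e$ by less than $2$, so it is proper. ∎

Fix such $u_i$ and $r$. Let $V$ be an oriented $k$-manifold without boundary. Call a continuous map $g:V\to P$ *tiled* if

- $g(V)\subset P^k$ and $L(g)\subset P^{k-2}$, and
- the preimage of each open $k$-cube is a finite disjoint union of open sets, called *tiles*, each mapped diffeomorphically onto that cube.

Counting tiles with signs gives a cubical chain $d(g)$. Regard $g$ as a map into $P^k$. By (2), its class restricts to $d(g)$ on $P^k\setminus P^{k-1}$. So by (H5) and Lemma 1(a),
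$$d(g)\text{ is a cycle representing }[g]\in\bar H_k(P).\tag{3}$$

**Lemma 3.** *For every $k$-pseudocycle $f:V\to X$ with $\partial V=\emptyset$, there is a sharpening $\lambda$ such that $\lambda f$ is tiled.*

*Proof.* Put $L=L(f)$. For a nonempty finite set $I$ of indices, write $u_I=(u_i)_{i\in I}$. We first find nonempty open intervals $J_i\subset(0,1)$ whose products $J_I=\prod_{i\in I}J_i$ satisfy the following conditions.

- (i) If $|I|\ge k-1$, then $u_I(L)$ misses $J_I$.
- (ii) If $|I|=k$, then $(u_If)^{-1}(J_I)$ is a finite disjoint union of open *sheets*, each mapped diffeomorphically onto $J_I$.
- (iii) If $|I|>k$, then $u_If(V)$ misses $J_I$.

By Sard's theorem, almost every $a\in\prod_i(0,1)$, for the product measure, has two properties. First, $a_I$ is a regular value of $u_If$ for every $I$. Second, $a_I\notin u_I(L)$ whenever $|I|\ge k-1$. Fix such an $a$.

Let $|I|\ge k-1$. The map $u_I$ is proper over $(0,1)^I$, so $u_I(L)$ misses a neighbourhood of $a_I$, and $u_If$ is proper over that neighbourhood. Since $a_I$ is a regular value, its preimage is finite if $|I|=k$ and empty if $|I|>k$. By properness and the inverse function theorem, (i)–(iii) hold for every sufficiently small box $J_I$ about $a_I$.

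The conditions for $I$ are vacuous unless $\bigcap_{i\in I}K_i\ne\emptyset$. Each index $i$ lies in only finitely many such sets $I$. So intervals $J_i\ni a_i$ can be chosen to satisfy all the conditions at once.

Now let $\beta_i$ be $0$ to the left of $J_i$, be $1$ to the right of $J_i$, and map $J_i$ diffeomorphically onto $(0,1)$. The free coordinates of $\lambda(x)$ are those with $u_i(x)\in J_i$. Thus $\lambda f(V)\subset P^k$ by (iii). Also $L(\lambda f)=\lambda(L)\subset P^{k-2}$ by (i), where $L$ is empty if $k\le1$.

Let $\sigma$ be an open $k$-cube, with $k\geq1$ and set of free coordinates $I$. Its preimage under $\lambda f$ lies in the union of the sheets for $I$. Consider one such sheet and an index $j\notin I$. By (iii) for $I\cup\{j\}$, the function $u_jf$ avoids $J_j$ on the sheet. The sheet is connected, so $\lambda_jf$ is constantly $0$ or constantly $1$ there. Hence $\lambda f$ maps each sheet diffeomorphically onto a single open $k$-cube, and the preimage of $\sigma$ is a union of sheets.

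If $k=0$, the tiles are the points of $V$. Finitely many lie over each vertex, because $\lambda f$ is then proper. ∎

## 4. The absolute case

### Gluing

Let $M$ be an oriented manifold with boundary. Choose a collar $\partial M\times[0,1]$ that is closed in $M$. Let $\chi$ be a smooth increasing homeomorphism of $[0,1]$ that vanishes to infinite order at $0$, has positive derivative elsewhere, and is the identity near $1$. Applying $\chi$ to the collar coordinate gives a smooth homeomorphism $\chi:M\to M$. It fixes $\partial M$ and is an orientation-preserving diffeomorphism of the interior.

Let $g:M\to X$ be smooth. Suppose some components of $\partial M$ are identified in pairs, by orientation-reversing diffeomorphisms that commute with $g$. The collars make the quotient $M'$ a smooth oriented manifold. The map $g\chi$ descends to a smooth map $M'\to X$, because all its normal derivatives vanish on both sides of the seam.

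We call this *gluing*. It does not change the map on the remaining boundary. It does not change the limit set either, since $\chi$ and $M\to M'$ are proper surjections.

For a cubical $k$-chain $c=\sum c_\sigma\sigma$, let $M(c)$ be the disjoint union of $|c_\sigma|$ copies of each closed cube $\sigma$, with its faces of codimension at least two removed. Orient these copies by the sign of $c_\sigma$. Then $M(c)$ is a manifold with boundary, and the obvious map $M(c)\to P$ has limit set in $P^{k-2}$. The components of $\partial M(c)$ are copies of open $(k-1)$-cubes. Each such cube occurs finitely often, and its signed count is its coefficient in $\partial c$.

### Proof of (S) when $A=\emptyset$

Given $z\in\bar H_k(X)$, represent $u_*z$ by a cubical cycle $c$. Since $\partial c=0$, the boundary components of $M(c)$ over each open $(k-1)$-cube can be matched in oppositely oriented pairs. Glue them.

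This gives a tiled map $g:V\to P$ with $d(g)=c$, for which $rg$ is smooth. The limit set of $rg$ lies in $r(P^{k-2})$, so $rg$ is a pseudocycle. By Lemma 1(a), (3) and Lemma 2,
$$[rg]=r_*[g]=r_*u_*z=z.\qquad∎$$

### Proof of (I) when $A=\emptyset$

Let $f:V\to X$ be a pseudocycle with $[f]=0$. By Lemma 3, choose $\lambda$ so that $g=\lambda f$ is tiled. Then $[g]=\lambda_*[f]=0$. So by (3), $d(g)=\partial c$ for some cubical $(k+1)$-chain $c$.

Let $h:X\times[0,1]\to X$ be a smooth proper homotopy from the identity to $r\lambda$. Put
$$W_0=(V\times[0,1])\setminus\big(g^{-1}(P^{k-1})\times\{1\}\big).$$
Map $W_0$ to $X$ by $(v,s)\mapsto h(f(v),s)$, and map $M(c)$ to $X$ by $r$.

Orient $W_0$ so that its bottom boundary is $V$. Its top boundary is the disjoint union of the tiles, with signed count $-d(g)$. The boundary of $M(c)$ has signed count $+d(g)$. So over each open $k$-cube, all these boundary components can be matched in oppositely oriented pairs. Identify the members of each pair through their maps to that cube, and glue.

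The result is a smooth map $F:W\to X$ with $\partial W=V$ and $F|V=f$. Moreover,
$$L(F)\subset h\big(L(f)\times[0,1]\big)\cup r(P^{k-1}).$$
Hence $\operatorname{sd}L(F)\le k-1$, and $F$ is a nullbordism. ∎

## 5. Pairs

We apply §4 to $X$ and to $A$, and use the exact sequence (H2). Manifolds of dimension $-1$ are empty.

### Proof of (S)

Let $z\in\bar H_k(X\setminus A)$. Represent $\partial z$ by a $(k-1)$-pseudocycle in $A$. Its class vanishes in $X$, so it has a nullbordism $f$ in $X$. By definition, $f$ is a $k$-pseudocycle in $(X,A)$, and $\partial[f]=\partial z$.

Thus $z-[f]$ comes from a class in $\bar H_k(X)$. Add to $f$ a pseudocycle in $X$ that represents this class. ∎

### Proof of (I)

Let $f:(V,\partial V)\to(X,A)$ be a pseudocycle with $[f]=0$. Then $[f|\partial V]=0$, so $f|\partial V$ has a nullbordism $g:Y\to A$. Glue $V$ to $-Y$. This gives a $k$-pseudocycle $q:Z\to X$ without boundary, with $q|V=f\chi$ and $q|Y=g\chi$.

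By (1) and (2), $[q]$ restricts to $[f]=0$ on $X\setminus A$. So $[q]$ comes from a class in $\bar H_k(A)$. After adding to $Y$ a pseudocycle in $A$ that represents this class, we have $[q]=0$.

Therefore $q$ has a nullbordism $F:W\to X$. Since $\partial W=V\cup-Y$, the map $F$ is by definition a nullbordism of $f\chi$ in $(X,A)$.

It remains to replace $f\chi$ by $f$. This is where the corner appears. After precomposing $F$ with a proper map that collapses part of a collar, we may assume that $F(z,t)=q(z)$ on a closed collar $Z\times[0,1]$. Delete from $W$ the open set $(Y\setminus\partial Y)\times[0,\frac23)$, shrunk slightly near $\partial Y\times\{\frac23\}$ so as to round that edge.

What remains has a corner only along $\partial V\times\{0\}$. Its boundary consists of $V$ and a closed subset $V'$ of $Y\times[0,1]$. So $F(V')\subset A$ and $L(F|V')\subset L(g)$.

The remaining manifold meets $Z\times[0,\frac12]$ in $V\times[0,\frac12]$. There, redefine $F(v,t)=f(\chi_t(v))$. Here $\chi_t$ is a smooth family of convex combinations of $\mathrm{id}$ and $\chi$ in the collar coordinate of $V$, with $\chi_0=\mathrm{id}$ and $\chi_t=\chi$ for $t\ge\frac14$. This leaves $F|V'$ unchanged. It does not enlarge $L(F)$, because $(v,t)\mapsto\chi_t(v)$ is proper. We now have a nullbordism of $f$. ∎

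This proves Theorem A.

## 6. Proof of Theorem B

### The axioms, and (a)–(c)

Theorem A transfers homotopy invariance, exactness and the dimension axiom from $\bar H_*$ to $\Psi_*$. Excision holds because excising a subset of $A$ does not change $X\setminus A$.

To a relative cycle with homology class $z$, assign a pseudocycle of class $\kappa(z)$, constructed as in the proof of (S). This induces
$$\psi=\Phi^{-1}\kappa.$$
Properties (a)–(c) follow at once from Theorem A and (H6).

### Equivalence

We must show that $\kappa$ is an isomorphism for every pair with a finite handle decomposition. By the exact sequences of triples and the five lemma, it suffices to treat the two kinds of step in such a decomposition.

If $E$ properly deformation retracts onto $C$, both theories vanish on $(E,C)$. This includes the pair $(X_{-1},A)$.

If $E$ is $C$ with finitely many handles attached, excision reduces both theories to the handles relative to their attaching regions. That is a compact polyhedral pair, so (H6) applies.

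### Uniqueness

Let $\theta$ be another natural transformation on $\mathcal C^{prop}_{hand}$ satisfying (a) and (c). Then $\eta=\psi^{-1}\theta-\mathrm{id}$ is a natural endomorphism of $H_*$ on this category. It commutes with $\partial$ and vanishes on a point. We show that $\eta=0$ by induction on the degree $k$. The case $k=0$ holds because $H_0$ is generated by points.

Let $k\ge1$. The map $\partial:H_k(D^k,S^{k-1})\to H_{k-1}(S^{k-1})$ is injective, so $\eta$ vanishes on $H_k(D^k,S^{k-1})$. Naturality for a smooth collapse map shows that $\eta$ also vanishes on $H_k(S^k,*)$.

Any $z\in H_k(X,A)$ has the form $\alpha_*w$, where $\alpha:(Q,Q')\to(X,A)$ is a continuous map from a finite simplicial pair with $\dim Q\le k$ and $\dim Q'<k$ [H, §2.1]. Embed $Q$ in Euclidean space. Then $Q$ is a neighbourhood retract, and $Q'$ is a neighbourhood deformation retract in $Q$. So there are compact smooth domains $M\supset Q$ and $N\supset Q'$, with $N\subset M^\circ$, and a map $p:M\to Q$ such that

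- $p$ sends a neighbourhood of $N$ into $Q'$, and
- the restriction of $p$ to $(Q,Q')$ is homotopic to the identity.

In particular, $w=p_*y$ for some $y\in H_k(M,N)$. By Morse theory, $(M,N)$ is an object of $\mathcal C^{prop}_{hand}$.

For any continuous map $\gamma$ from $(Q,Q')$ to an object of this category, $\gamma p$ is homotopic as a map of pairs to a smooth map. To see this, apply Whitney approximation first near $N$, as a map into the submanifold, and then on $M$ relative to $N$. Corners in the target cause no difficulty: at each stage, first push the part still to be smoothed into the interior by the flow in Lemma 2, with a cut-off time. Hence $\eta$ commutes with $(\gamma p)_*$.

For each $k$-simplex $\sigma$ of $Q$, let $\gamma_\sigma:(Q,Q')\to(S^k,*)$ collapse everything outside the interior of $\sigma$. Then
$$\gamma_{\sigma*}p_*\eta(y)=\eta(\gamma_{\sigma*}p_*y)=0.$$
The group $H_k(Q,Q')$ is a subgroup of the simplicial $k$-chains, and $\gamma_{\sigma*}$ reads off the coefficient of $\sigma$. So $p_*\eta(y)=0$. Therefore
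$$\eta(z)=\eta(\alpha_*p_*y)=\alpha_*p_*\eta(y)=0.\qquad∎$$

### Two remarks

1. Our $\psi$ equals Kahn's on all pairs. He starts with a map $b$ from a compact pseudomanifold representing $z$, and deletes a subpolyhedron $\Sigma$ with $\operatorname{sd}b(\Sigma)\le k-2$. The class of the resulting pseudocycle agrees with $\kappa(z)$ on $X\setminus(A\cup b(\Sigma))$. By (1), the two classes are equal.

2. Zinger's theorem [Z] also follows. Exhaust a manifold $X$ without boundary by compact smooth domains $X_j$. Pseudocycles and bordisms with relatively compact image give the group $\varinjlim\Psi_k(X_j)\cong\varinjlim H_k(X_j)=H_k(X)$.
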